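\documentclass[10pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand*{\QQ}{\mathbb{Q}}
\newcommand*{\cI}{\mathcal{I}}
\newcommand*{\cS}{\mathcal{S}}
\newcommand*{\cT}{\mathcal{T}}
\newcommand*{\cX}{\mathcal{X}}
\newcommand*{\csp}[1]{\textnormal{\textsc{CSP}}\ensuremath{(#1)}}
\newcommand*{\mincsp}[1]{\textnormal{\textsc{MinCSP}}\ensuremath{(#1)}}
\newcommand*{\wmincsp}[1]{\textnormal{\textsc{Weighted MinCSP}}\ensuremath{(#1)}}
\newcommand{\probDef}[4]{%
  \begin{center}\fbox{\begin{minipage}{0.96\textwidth}
  \textsc{#1}\\[4pt]
  \begin{tabular}{l p{0.77\textwidth}}
  \textsc{Instance}: & #2\\
  \textsc{Parameter}: & #3\\
  \textsc{Question}: & #4
  \end{tabular}\end{minipage}}\end{center}}

\title{Parameterized Complexity of MinCSP over\\ Temporal Constraint Languages}
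\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A temporal constraint language is a finite set $\Gamma$ of relations that are first-order definable in $(\QQ;<)$. In $\mincsp{\Gamma}$ we are given constraints over $\Gamma$ and an integer $k$, and we look for rational values that violate at most $k$ constraints. Osipov, Pilipczuk and Wahlstr\"om determined the complexity of this problem, parameterized by $k$, for all $\Gamma\subseteq\{<,\leq,=,\neq\}$, and proposed arbitrary temporal languages as the next target. We classify all of them.
\begin{itemize}
\item $\wmincsp{\Gamma}$ is fixed-parameter tractable if $\Gamma$ belongs to one of four explicit classes, and W[1]-hard otherwise.
\item Without weights, exactly one more class becomes tractable. For this class our algorithm is a zero-error randomized one.
\end{itemize}
The extra class contains disjunctive relations such as $x\leq y\wedge(x<y\vee x<z)$. It leads to a version of \textsc{Directed Feedback Vertex Set} in which an arc is present only as long as certain vertices stay strongly connected. We solve this problem using a Ramsey-type analogue of the bound on important separators, with ties between solutions broken by a random order.
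\end{abstract}

\section{Introduction}

Some of the best-known results in parameterized complexity are about deleting $k$ edges from a graph. \textsc{Directed Feedback Arc Set}~\cite{CLLOR}, its subset variant~\cite{CCHM} and \textsc{Edge Multicut}~\cite{MR,BDT} are all \emph{fixed-parameter tractable (FPT)}, that is, solvable in time $f(k)\cdot n^{O(1)}$. Each of them required new techniques, and it is natural to ask how far these results extend.

Constraint satisfaction makes the question precise. For a set $\Gamma$ of relations, $\mincsp{\Gamma}$ asks whether a given collection of constraints over $\Gamma$ becomes satisfiable after deleting at most $k$ of them. Over the domain $\QQ$, the three problems above are $\mincsp{<}$, $\mincsp{<,\leq}$ and $\mincsp{=,\neq}$. Kim et al.~\cite{KKPW} classified $\mincsp{\Gamma}$ for Boolean languages, and Osipov and Wahlstr\"om~\cite{OW} did so for languages definable from equality. Osipov, Pilipczuk and Wahlstr\"om~\cite{OPW} treated the \emph{Point Algebra} $\{<,\leq,=,\neq\}$. They showed that a subset containing both $\leq$ and $\neq$ gives a W[1]-hard problem, and that every other subset gives an FPT problem, even with weights.

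This paper deals with all \emph{temporal} languages, whose relations are first-order definable in $(\QQ;<)$. There are two reasons to study them.

\textbf{For constraint satisfaction,} they are a standard test case for infinite domains. Bodirsky and K\'ara~\cite{BK} classified their CSPs, and Bodirsky, Bonnet and Semani\v{s}inov\'a~\cite{BBS} proved a P versus NP-complete dichotomy for their valued CSPs. The parameterized classification is raised in~\cite{OW,OPW,BBS}.

\textbf{For parameterized algorithms,} relations of higher arity add two features that the Point Algebra lacks. Several arcs can be deleted together at unit cost, and constraints can be disjunctive. Both features usually cause hardness, and a classification locates the exceptions.

\subparagraph*{Our contributions.}
The \emph{dual} of a relation is obtained by reversing the order of $\QQ$, and a \emph{minor} by identifying coordinates (possibly none). We need five kinds of relations $R(x_1,\dots,x_r)$. Below, $I$ and $J$ are subsets of $[r]$ that may overlap.
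\begin{itemize}
\item A \emph{star} is defined by $\exists z\,\bigwedge_{i\in I}x_i\,\rho_i\,z$, where $\rho_i\in\{<,=,>,\neq\}$.
\item A \emph{triangle} is a conjunction of atoms $<$ and $\neq$ on three of the coordinates.
\item A \emph{fork} is defined by $x_a\neq x_b\wedge\bigwedge_{j\in J}(x_a<x_j\wedge x_b<x_j)$, or is the dual of such a relation.
\item A \emph{chain hub} is defined by $\bigwedge_{i\in I,j\in J}x_i\,\rho_{ij}\,x_j$, where $\rho_{ij}\in\{<,\leq\}$, and whenever $\rho_{ij}$ and $\rho_{i'j'}$ are strict, so is $\rho_{ij'}$ or $\rho_{i'j}$.
\item A \emph{hub} is defined by $\exists z\,\big(\bigwedge_{i\in I}x_i\leq z\wedge\bigwedge_{j\in J}z\leq x_j\wedge\varphi\big)$, where $\varphi$ is a conjunction of clauses
\[ x_i<\max(z,x_{j_1},\dots,x_{j_m},x_h)\qquad\text{with } i\in I,\ m\geq0,\ j_1,\dots,j_m\in J,\ h\in[r]. \]
\end{itemize}
Consider the following conditions on $\Gamma$.
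\begin{enumerate}[(C1)]
\item Every relation contains a constant tuple.
\item Every nonempty minor $R$ of a relation in $\Gamma$ is contained in a star $S$ such that $S$ is a conjunction of atoms $x_i<x_j$ and all injective tuples of $S$ are in $R$.
\item Every relation is a star, a triangle or a fork.
\item Every relation is a chain hub.
\item Every relation is a hub, or every relation is the dual of a hub.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite set of nonempty temporal relations.
\begin{enumerate}
\item If $\Gamma$ satisfies one of (C1)--(C4), then $\wmincsp{\Gamma}$ is in FPT. Otherwise it is W[1]-hard.
\item If $\Gamma$ satisfies (C5), then $\mincsp{\Gamma}$ has a zero-error randomized algorithm with expected running time $f(k)\cdot n^{O(1)}$. If $\Gamma$ satisfies none of (C1)--(C5), then $\mincsp{\Gamma}$ is W[1]-hard.
\end{enumerate}
\end{theorem}

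The two tractable languages of~\cite{OPW} are instances of (C3) and (C4). As further examples, $x<y<z$ can be added to either of them, while $x<y<z<w$ is hard on its own. The language consisting of $<$, $\leq$ and $x\leq y\wedge(x<y\vee x<z)$ is tractable without weights and hard with them.

Section~\ref{sec:boolean} handles (C2)--(C4) by extending the Boolean encoding of~\cite{OPW}. Section~\ref{sec:hubs} handles (C5) and is the main algorithmic contribution. The closest earlier result is due to Neogi et al.~\cite{NRSS}, who delete $k$ vertices so that no strong component contains a copy of a given rooted digraph. In our problem such a copy is not forbidden, but switches on an arc to an arbitrary vertex. Strong components far from any known solution then matter, and we do not use iterative compression at all. Section~\ref{sec:hardness} proves the lower bounds, using the hardness results of~\cite{BK,OW,OPW} for three of the cases.

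\section{Preliminaries}

Membership of a tuple in a temporal relation depends only on its order type, so we freely apply increasing bijections of $\QQ$ to tuples and assignments. An \emph{atom} is a constraint of the Point Algebra. Each constraint of an instance is \emph{soft} or \emph{crisp}. A crisp constraint can be simulated by $k+1$ soft copies.

\probDef{$\wmincsp{\Gamma}$}
{Soft and crisp constraints over $\Gamma$ with positive integer weights, and integers $k$ and $W$.}
{$k$.}
{Is there an assignment that breaks no crisp constraint and at most $k$ soft ones, of total weight at most $W$?}

\noindent
Dropping the weights gives $\mincsp{\Gamma}$. A relation is \emph{pp-definable} if it can be defined from $\Gamma$ and $=$ by conjunction and existential quantification. Such relations may be used in crisp constraints, where equalities are removed by merging variables. Projections of minors may also be used in soft constraints, by giving fresh variables to the dropped coordinates.

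A relation is \emph{conjunctive} if it is the conjunction of its binary projections. It is \emph{max-closed} if it is closed under coordinatewise maximum, and \emph{min-closed} is defined in the same way. A relation with both properties is closed under the median, and hence conjunctive~\cite{BP}.

For a nonempty relation $R$, write $i\leq_R j$ if $R$ implies $x_i\leq x_j$. This is a preorder on the coordinates, and we call its equivalence classes the \emph{classes} of $R$. A tuple $t$ is \emph{generic} for $R$ if $t_i\leq t_j$ whenever $i\leq_Rj$, and $t_i=t_j$ only within a class. We call $R$ \emph{tame} if it contains all its generic tuples.

\begin{theorem}[Bodirsky and K\'ara~\cite{BK}]\label{thm:bk}
If $\Gamma$ does not satisfy (C1), then $\csp{\Gamma}$ is NP-hard, or $\Gamma$ is preserved by all permutations of $\QQ$, or $\Gamma$ pp-defines $<$ and is preserved by one of the operations $\mathrm{pp}$, $\mathrm{ll}$ or their duals.
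\end{theorem}

We need only one property of $\mathrm{pp}$ and $\mathrm{ll}$, which we call \emph{shuffling}. If either operation preserves $\Gamma$, $R$ is pp-definable, $s,t\in R$ and $a\in\QQ$, then $R$ contains a tuple of the following form. The coordinates with $s_i\leq a$ lie strictly below the others and keep their strict inequalities from $s$. The others keep their strict inequalities from $t$.

\begin{theorem}[Osipov and Wahlstr\"om~\cite{OW}]\label{thm:ow}
Let $\Gamma$ be preserved by all permutations. Then $\mincsp{\Gamma}$ is W[1]-hard unless (C1) holds, or every relation is a conjunction of disjunctions of atoms $\neq$, or every relation is a star over $\{=,\neq\}$ or says that three coordinates are pairwise distinct.
\end{theorem}

The last two exceptions fall under (C2) and (C3), respectively.

\section{FPT Algorithm for Stars, Triangles, Forks and Chain Hubs}\label{sec:boolean}

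Under (C1) a constant assignment is optimal. The next three conditions are covered by the following theorem.

\begin{theorem}\label{thm:weighted}
If $\Gamma$ satisfies (C2), (C3) or (C4), then $\wmincsp{\Gamma}$ is in FPT.
\end{theorem}

Condition (C2) reduces to (C3). View every constraint as a minor $R$ applied to distinct variables. If $R$ is empty, delete the constraint and pay for it. Otherwise replace $R$ by its star $S$. A satisfiable set of atoms $x<y$ has an injective solution, so the same subsets of constraints are satisfiable before and after.

Next we turn every constraint into a \emph{bundle}, a conjunction of atoms that is deleted as a whole.
\begin{itemize}
\item A star gets a fresh variable $z$, its \emph{centre}.
\item A fork gets a fresh variable $z$. It becomes the triangle $x_a\neq x_b\wedge x_a<z\wedge x_b<z$ together with crisp atoms $z<x_j$ for $j\in J$, or the dual of this.
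\item A triangle that is not a star consists of an atom $y\neq w$ and one of
\[ \text{(i) } x\neq y\wedge x\neq w,\quad \text{(ii) } x<y\wedge x\neq w,\quad \text{(iii) } x<y\wedge x<w,\quad \text{(iv) } y<x\wedge w<x. \]
\item A chain hub gets fresh variables $x'_i$ and $x''_j$, crisp atoms $x_i\leq x'_i$ and $x''_j\leq x_j$, and the bundle $\bigwedge_{i\in I,j\in J}x'_i\,\rho_{ij}\,x''_j$.
\end{itemize}
When a bundle is deleted, its fresh variables can be chosen to satisfy the accompanying crisp atoms. So costs are unchanged.

\paragraph*{Compression and branching}
By iterative compression~\cite[Chapter~4]{book}, we may assume that we have at most $k+1$ bundles and an assignment $\gamma$ with values in $(0,1)$ that satisfies all other bundles. Call the variables of these $k+1$ bundles \emph{terminals}, and guess their order type in a solution. The guess determines which of the $k+1$ bundles are broken. We pay for those and remove all $k+1$.

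Let the terminals take $\ell=O(k)$ distinct values. A \emph{placement} $\pi$ maps the variables to $[2\ell+1]$ and sends the terminals with the $i$-th value to $2i$. Odd positions stand for the gaps between these values. Say that $\pi$ \emph{respects} an atom if it satisfies the atom or puts both variables in the same odd position.

An assignment consistent with the guess yields a placement that respects every atom the assignment satisfies. Conversely, given $\pi$, assign $\pi(v)$ to $v$ if $\pi(v)$ is even, and $\pi(v)+\gamma(v)$ if it is odd. This satisfies every remaining atom that $\pi$ respects. It is therefore enough to find a placement that respects all bundles outside a cheap set.

\paragraph*{Cutting tool}
The \emph{Gaifman graph} of a 2-CNF formula joins two variables if they share a clause.

\begin{theorem}[Kim et al.~\cite{KKPW}]\label{thm:boolean}
Weighted Boolean \textsc{MinCSP} is in FPT, parameterized by $k$ and the maximum arity, if each relation is defined by a 2-CNF formula whose Gaifman graph has no induced $2K_2$.
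\end{theorem}

As in~\cite{OPW}, a Boolean variable $p_{v,j}$ stands for $\pi(v)\geq j$, with crisp clauses $p_{v,1}$ and $p_{v,j+1}\to p_{v,j}$. Under (C3) we also use variables $c_{v,j}$ for even $j$. They stand for $\pi(v)=j$ and come with crisp clauses $c_{v,j}\to p_{v,j}$ and $c_{v,j}\to\neg p_{v,j+1}$. The Boolean variables of terminals are fixed to their intended values. Atoms are translated as follows, for all $j$:
\begin{align*}
x\leq y:&\quad p_{x,j}\to p_{y,j}; &
x<y:&\quad p_{x,j}\to p_{y,j},\ \text{ and } p_{x,j}\to p_{y,j+1}\text{ for even }j;\\
x\neq y:&\quad \neg c_{x,j}\vee\neg c_{y,j}; &
x=y:&\quad p_{x,j}\leftrightarrow p_{y,j},\quad c_{x,j}\leftrightarrow c_{y,j}.
\end{align*}
The encoding of a placement satisfies the clauses of the atoms it respects. Conversely, given Boolean values satisfying the crisp clauses, let $\pi(v)$ be the largest $j$ with $p_{v,j}=1$. Under (C3), increase it by one if $j$ is even and $c_{v,j}=0$. Then $\pi$ respects every atom whose clauses hold. Indeed, an increase only moves a variable to an odd position, it treats both sides of an equality alike, and $\leq$ does not occur under (C3).

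\paragraph*{Removing induced matchings}
It remains to meet the hypothesis of Theorem~\ref{thm:boolean}. We may add to a bundle any clause implied by its own clauses and the crisp ones.

For a chain hub, use all clauses $p_{x'_i,a}\to p_{x''_j,b}$ with $b\leq a$, and those with $b=a+1$ when $a$ is even and $\rho_{ij}$ is strict. The Gaifman graph is bipartite. The neighbourhoods of the variables $p_{x'_i,a}$ are nested: for different $a$ this is immediate, and for equal $a$ it is the condition defining chain hubs. So there is no induced $2K_2$.

For a star or a triangle, we choose a set $K$ of Boolean variables any two of which occur together in an implied clause. The soft constraint consists of these implied clauses and all clauses of the bundle that touch $K$. The other clauses of the bundle become crisp. The Gaifman graph is then a clique plus an independent set, and has no induced $2K_2$. This modification creates no new solutions. It preserves the solution given by a placement $\pi$, provided that every clause broken by $\pi$ touches the set $K$ of its bundle.

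The Boolean variables of a single variable $v$ form an admissible set $K$. For a star we take $v$ to be the centre. For a triangle in which $\pi$ respects some atom, we take $v$ to be the variable outside that atom. Now suppose that $\pi$ respects no atom of a triangle. Then $\pi(y)=\pi(w)=j$ for some even $j$, and we take
\[ K=\{c_{x,j},c_{y,j}\}\cup
\begin{cases}
\emptyset&\text{in case (i)},\\
\{p_{x,i}: i\geq j\}&\text{in cases (ii) and (iii)},\\
\{p_{x,i}: i\leq j+1\}&\text{in case (iv)}.
\end{cases} \]
The broken clauses of atoms $\neq$ have index $j$, so they contain $c_{x,j}$ or $c_{y,j}$. Since $\pi(y)=\pi(w)=j$, each broken clause of an atom $<$ contains one of the listed $p_{x,i}$. The set is admissible: $c_{y,j}$ implies $\neg c_{x,j}$ in all cases, it implies $\neg p_{x,i}$ for $i\geq j$ when $x<y$, and it implies $p_{x,i}$ for $i\leq j+1$ when $y<x$.

Each triangle thus has $\ell+3$ options for $K$, and the choice matters only for the at most $k$ broken bundles. We try all correct combinations in FPT time using a perfect hash family~\cite[Chapter~5]{book}. All arities are $O(k)$, so Theorem~\ref{thm:weighted} follows from Theorem~\ref{thm:boolean}.

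\section{Randomized FPT Algorithm for Hubs}\label{sec:hubs}

A \emph{rule} in a digraph $D$ is a triple $(r,B,h)$, where $h$ is a vertex and $B$ is a vertex set all of which is reachable in $D[B]$ from the \emph{root} $r\in B$. The size of $B$ is bounded by a constant. Given a vertex set $X$, the rule is \emph{active} if $B$ lies within one strong component of $D-X$. Let $D_X$ be obtained from $D$ by removing the arcs that leave vertices of $X$ and adding a \emph{strict} arc $rh$ for every active rule. A cycle is \emph{bad} if it contains a strict arc.

\probDef{Conditional Feedback Vertex Set}
{A digraph $D$, a set $U$ of deletable vertices, a set of rules, and an integer $k$.}
{$k$.}
{Is there a set $X\subseteq U$ with $|X|\leq k$ such that $D_X$ has no bad cycle?}

\begin{theorem}\label{thm:cfvs}
\textsc{Conditional Feedback Vertex Set} has a zero-error randomized algorithm with expected running time $f(k)\cdot n^{O(1)}$.
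\end{theorem}

This gives the algorithm for (C5). By duality, assume that all relations are hubs. Create an undeletable vertex for each variable and a vertex $z$ for each constraint, deletable if the constraint is soft. Add the arcs $x_iz$ for $i\in I$ and $zx_j$ for $j\in J$. For each clause add the rule $(x_i,\{x_i,z,x_{j_1},\dots,x_{j_m}\},x_h)$.

Suppose an assignment satisfies the constraints outside $X$. It is nondecreasing along the arcs of $D-X$, hence constant on $B$ for every active rule, and hence increasing along strict arcs. So there is no bad cycle. Conversely, suppose there is no bad cycle, and number the strong components of $D_X$ topologically. An active rule has $r<h$. For an inactive rule of an undeleted constraint, some $b\in B$ does not reach $r$ in $D-X$. It does not reach $r$ in $D_X$ either, since that would create a bad cycle. Thus $r<b$, and all clauses hold.

The plan is to compute, for every vertex $u$, a short list of ways to cut $u$ off from the bad cycles, assembling larger sets from smaller ones. In this section, \emph{bounded} and \emph{few} mean at most a computable function of the size bound $q$ or $k$ under consideration. All deletion sets are subsets of $U$.

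\paragraph*{Freeing and domination}
Let $A_X(u)$ be the set of vertices reachable from $u$ in $D_X$. A vertex $w$ is \emph{strictly above} $u$ if $w\in A_X(u)$ and $u\notin A_X(w)$. We say that $X$ \emph{frees} $u$ if $u$ reaches no bad cycle in $D_X$, and write $F(X)$ for the set of vertices freed by $X$. Note that $X\subseteq F(X)$. We call $X$ \emph{minimal for $u$} if $X$ frees $u$ and no proper subset does. For an instance $\cI$, let $\cI/C$ be obtained by removing the vertices of $F(C)$ and all rules that mention them.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item If $X$ frees $u$, so does $X\cap A_X(u)$.
\item If $Y\cap A_X(u)=\emptyset$, then $A_X(u)\subseteq A_Y(u)$.
\item If $X\subseteq F(Y)$, then $F(X)\subseteq F(Y)$.
\item A set $X$ frees a vertex in $\cI/C$ if and only if $C\cup X$ frees it in $\cI$.
\end{enumerate}
\end{lemma}
\begin{proof}
Whether a rule with root $r$ is active depends only on $X\cap A_X(r)$. So changing $X$ outside $A_X(u)$ does not change the part of $D_X$ reachable from $u$. This gives (a). For (b), change $X$ to $(X\cap A_X(u))\cup Y$, whose digraph is a subgraph of $D_Y$.

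If $u\notin F(Y)$, take a walk in $D_Y$ from $u$ to and around a bad cycle, together with the strong components of $D-Y$ that activate its strict arcs. All these vertices reach the bad cycle, so they lie outside $F(Y)$. Hence this structure survives the deletion of any subset of $F(Y)$, which gives (c). For $Y=C\cup X$ the structure lies in $\cI/C$. Conversely, such a structure in $\cI/C$ that avoids $X$ also avoids $C$. This gives (d).
\end{proof}

Replacing $\cI$ by $\cI/\emptyset$, we assume that $F(\emptyset)=\emptyset$. Every instance $\cI/C$ has this property too.

A set $Y$ \emph{dominates} $X$ if $|Y|\leq|X|$ and $X\subseteq F(Y)$. Domination is transitive. If $Y$ dominates a subset $Z$ of $X$, then $(X\setminus Z)\cup Y$ dominates $X$. Two sets are \emph{equivalent} if they dominate each other, and $X$ is \emph{maximal} if every set dominating it is equivalent to it. If $X$ is maximal and $z\in X$, then $X-z$ is maximal in $\cI/\{z\}$.

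We use the standard facts on important separators~\cite[Chapter~8]{book}. Between a vertex $u$ and a target set there are at most $4^q$ important separators of size at most $q$, and they can be listed in FPT time. For every separator there is an important one that is no larger and leaves reachable from $u$ everything that was reachable before. The pruning step in the next proof is the anti-isolation argument of~\cite{CCHM,PW}, and a similar case distinction is used in~\cite{NRSS}.

\begin{lemma}\label{lem:ascent}
Given $u$ and $q$, one can compute in FPT time a bounded family $\cS(u)$ of nonempty subsets of $U$ of size at most $q$, and a bounded list of rules with vertex set $L(u)$, such that the following holds. Let $X$ free $u$, where $|X|\leq q$ and $u\notin X$.
\begin{enumerate}[(a)]
\item If $u$ reaches no root in $D-X$, then a member of $\cS(u)$ dominates $X\cap A_X(u)$.
\item Otherwise $u$ reaches the root of a listed rule in $D-X$.
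\item Every rule whose root $u$ reaches in $D-X$ contains a vertex strictly above $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cS(u)$ consist of the important separators of size at most $q$ between $u$ and the set of roots, where deletable roots may be used in a separator. Such a separator $Y$ frees $u$, so it is nonempty. In case (a), $X\cap A_X(u)$ is the out-neighbourhood of the set reachable from $u$ in $D-X$. For an important separator $Y$ that pushes it further, each of its vertices lies in $A_Y(u)\subseteq F(Y)$.

For (b), let $T$ be the set of roots. While $|T|>(q+1)4^{q+1}$, do the following. Give each $a\in T$ a new deletable out-neighbour $a'$, and join all $a'$ to a new sink. Some $a'$ lies in no important separator of size at most $q+1$ between $u$ and the sink. Remove $a$ from $T$. This is safe: if $a$ were the only vertex of $T$ reachable in $D-X$, then $X+a'$ would be a separator, and an important separator pushing it would contain $a'$. Finally, list one rule for each root left in $T$.

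For (c), let the rule be $(r,B,h)$. If it is active, take $h$. If $B$ meets $X$, take the first vertex of $X$ on a path from $r$ in $D[B]$. Otherwise take a vertex of $B$ that does not reach $r$ in $D-X$. In each case the vertex lies in $A_X(u)$, and it cannot reach $u$ because $u$ reaches no bad cycle.
\end{proof}

\paragraph*{Few maximal sets}
Call $X$ \emph{tight for $u$} if it is maximal and every set equivalent to it is minimal for $u$. The following lemma plays the role of the $4^q$ bound.

\begin{lemma}\label{lem:few}
Let $u$ be a vertex and $q\geq0$.
\begin{enumerate}[(a)]
\item Up to equivalence, few sets of size at most $q$ are tight for $u$.
\item There is a bounded set $E$ such that every set of size at most $q$ that frees $u$ is dominated by a set meeting $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
First we derive (b) from (a). Let $E$ be the union of one representative from each equivalence class in (a). Given $X$, consider the pairs $Z\subseteq X'$ where $X'$ dominates $X$ and $Z$ frees $u$. Choose one with $|Z|$ minimum and, subject to that, with $F(Z)$ inclusion-maximal. Then $Z$ is nonempty and tight for $u$, and we can replace it in $X'$ by its representative.

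We prove (a) by induction on $q$, for all instances at once. The case $q=0$ is trivial. Let $\cX$ be a family of pairwise inequivalent sets of size exactly $q$ that are tight for $u$. For every vertex $w$ we have three facts.
\begin{enumerate}[(1)]
\item \emph{Few members of $\cX$ are dominated by a set containing $w$.} Such a set is equivalent to the member. If $q=1$, it equals $\{w\}$. If $q>1$, removing $w$ gives a set tight for $u$ in $\cI/\{w\}$, and different members give inequivalent sets, so induction applies.
\item \emph{Few members have a proper subset that frees $w$.} This follows from (b) for $q-1$ and from (1).
\item \emph{All but few of the members that free $w$ put a vertex of $L(w)$ strictly above $w$.} By Lemma~\ref{lem:ascent}, any other such member contains $w$ or is dominated by a set containing a member of $\cS(w)$, and (1) applies.
\end{enumerate}

Let $X_1,\dots,X_N$ be distinct members of $\cX$ that all free a vertex $w$, and write $A_j$ for $A_{X_j}$. Suppose that
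\begin{equation}\label{eq:overlap}
|X_i\cap A_j(w)|+|X_j\cap A_i(w)|\leq m\qquad\text{for all }i<j.
\end{equation}
We show by induction on $m$ that $N$ is bounded. Taking $w=u$ and $m=2q$ then proves (a).

Assume that $N$ is large. By (2) and Lemma~\ref{lem:basic}(a), after discarding few sets we have $X_j\subseteq A_j(w)$ for all $j$. Write $X_i=\{x_{i,1},\dots,x_{i,q}\}$. By Ramsey's theorem we pass to a large subsequence in which, for distinct $h,i,j$, the truth of
\[ x_{i,c}\in A_j(w)\qquad\text{and of}\qquad x_{i,c}\in A_j(x_{h,d}) \]
depends only on $c$, $d$ and the relative order of the indices.

If $X_i\cap A_j(w)=\emptyset$ for some $i\neq j$, then $X_j\subseteq A_j(w)\subseteq A_i(w)\subseteq F(X_i)$ by Lemma~\ref{lem:basic}(b). So $X_i$ dominates $X_j$, a contradiction. This settles $m=0$. In general it shows that there are $c$ and $d$ with
\[ x_{h,c}\in A_j(w)\ \text{ for all }h<j,\qquad x_{l,d}\in A_j(w)\ \text{ for all }l>j. \]

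Let $a=x_{1,c}$ and $b=x_{N,d}$. For $1<j<N$, the set $X_j$ frees both, and $A_j(a),A_j(b)\subseteq A_j(w)$. If $x_{l,d}\notin A_j(x_{h,c})$ for $h<j<l$, then $X_2,\dots,X_{N-1}$ satisfy~\eqref{eq:overlap} with $a$ and $m-1$. If $x_{h,c}\notin A_j(x_{l,d})$ for $h<j<l$, they satisfy it with $b$ and $m-1$. In both cases induction applies.

Otherwise, for all $h<j<N$, the vertex $x_{h,c}$ reaches $b$ in $D_{X_j}$, and $b$ reaches $a$. By (3), one vertex $a'\in L(a)$ is strictly above $a$ for a large set of indices $j$ with $1<j<N$. For these $j$, the set $A_j(a')\subseteq A_j(w)$ contains no $x_{h,c}$ with $h<j$, because those vertices reach $a$. So this subsequence satisfies~\eqref{eq:overlap} with $a'$ and $m-1$.
\end{proof}

Call $Q\subseteq V(D)$ a \emph{basis} for $(u,q,U)$ if, for every $X\subseteq U$ of size $q$ that frees $u$, either a proper subset of $X$ frees a vertex of $Q$, or a subset of $Q\cap U$ dominates $X$.

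\begin{lemma}\label{lem:basis}
There is always a basis of bounded size.
\end{lemma}
\begin{proof}
A \emph{ladder} is a sequence of maximal sets $Y_1,\dots,Y_N$ of size at most $q$, with vertices $w_i\notin F(Y_i)$ such that $w_i\in F(Y_j)$ for all $j>i$. Ladders have bounded length, by induction on $q$. For $q=0$ we have $N\leq1$. For $q>0$, apply Lemma~\ref{lem:few}(b) to $w_1$. A fraction $1/|E|$ of $Y_2,\dots,Y_N$ are equivalent to sets that contain one common vertex $z$. Removing $z$ from these gives a ladder for $q-1$ in $\cI/\{z\}$.

Build a tree whose nodes are sequences $(u_1,\dots,u_i)$, starting from the root $(u)$. A node is a leaf if no set of size at most $q$ frees all of $u_1,\dots,u_i$. Otherwise choose a maximal set $Y$ of size at most $q$ that does. The children are obtained by appending a vertex of $\bigcup_{y\in Y}L(y)\setminus F(Y)$. Paths from the root give ladders, so the tree has bounded size. Let $Q$ contain $u$ and, for each chosen $Y$ and each $y\in Y$, the vertex $y$, the set $L(y)$ and all members of $\cS(y)$.

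Let $X$ have size $q$ and free $u$, and suppose that no proper subset of $X$ frees a vertex of $Q$. By Lemma~\ref{lem:basic}(a), $X\subseteq A_X(w)$ for every $w\in Q\cap F(X)$. Take a deepest node $(u_1,\dots,u_i)$ whose vertices are all freed by $X$, and let $Y$ be its set. If $Y\cap A_X(u_i)=\emptyset$, then $Y$ dominates $X$ by Lemma~\ref{lem:basic}(b).

Otherwise choose $y\in Y\cap A_X(u_i)$ with no vertex of $Y$ strictly above it. If $y\in X$, then $X=\{y\}\subseteq Q$. If not, Lemma~\ref{lem:ascent} gives either a member of $\cS(y)$ that dominates $X$, or a vertex $w\in L(y)$ strictly above $y$. In the latter case $w\in F(Y)$, since otherwise appending $w$ would give a deeper node. Also $Y\cap A_X(w)=\emptyset$ by the choice of $y$. Hence $X\subseteq A_X(w)\subseteq A_Y(w)\subseteq F(Y)$, and $Y$ dominates $X$.
\end{proof}

\paragraph*{Breaking ties at random}
We would like a solution all of whose subsets are maximal. But pushing one subset forward can spoil another, and nothing forces this process to stop. We therefore use a different notion, which is inherited by subsets.

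Let $z_1,z_2,\dots$ be a uniformly random ordering of $U$, and let $U_t=\{z_1,\dots,z_t\}$. A set $Y$ is \emph{lighter} than $X$ if it is smaller, or has the same size and the last vertex of the symmetric difference lies in $X$. A set is \emph{light} if no lighter set dominates it. Two properties follow from the definition and from replacing a subset by a set that dominates it.
\begin{enumerate}[(L1)]
\item If $X$ is light and $Z\subseteq X$, then $Z$ is light, and $X\setminus Z$ is light in $\cI/Z$.
\item If $X$ is light with last vertex $z_t$, and $Y\subseteq U_t$ dominates $X$, then $z_t\in Y$.
\end{enumerate}
For a vertex $u$ of $\cI/C$, let $\cT_q(C,u)$ be the family of light sets of size $q$ in $\cI/C$ that are minimal for $u$. Let $P(C,u)$ be the set of those $z_t$ that lie in a member of $\cS(u)$, where $\cS(u)$ is computed in $\cI/C$ with size bound $k$ and with only the vertices of $U_t$ deletable. Put $n=|V(D)|$, and assume $n\geq k$.

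\begin{lemma}\label{lem:random}
There is $M=g(k)\log(n+1)$, with $g$ computable, such that with probability at least $1/2$ we have $|P(C,u)|\leq M$ and $|\cT_q(C,u)|\leq(kM)^{2q-1}$ for all $u$, all $q\geq1$ and all $C$ with $|C|+q\leq k$.
\end{lemma}
\begin{proof}
We use backwards analysis~\cite{Seidel}, and reveal the ordering from its end. Suppose that before $z_t$ is revealed we name a set $Q_t$ of at most $b$ vertices. Given the past, $z_t\in Q_t$ has probability at most $b/t$. So the number $N$ of such hits satisfies
\[ \mathbb{E}[2^N]\leq\prod_{t\leq n}(1+b/t)\leq(n+1)^b, \]
and $N\leq(b+k+4)\log_2(n+1)$ except with probability $(n+1)^{-k-4}$. We apply this to at most $(n+1)^{k+2}$ processes, so with probability at least $1/2$ the bound holds for all of them.

For each $(C,u)$, one process names the union of $\cS(u)$ for $U_t$. This bounds $|P(C,u)|$.

For each $(C,u,q)$, another process names a basis $Q_t$ for $(u,q,U_t)$ in $\cI/C$. If $z_t\notin Q_t$, then $Q_t$ is also a basis for $U_{t-1}$ and we keep it. Otherwise we take a new one from Lemma~\ref{lem:basis}. For a suitable $g$, the union $Q^*$ of all these bases has at most $M$ vertices.

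Let $X\in\cT_q(C,u)$ have last vertex $z_t$. By (L2) and the definition of a basis, either $z_t\in Q^*$ or a proper subset of $X$ frees a vertex of $Q^*$. For $q=1$ this leaves at most $M$ choices of $X$. For $q>1$, in both cases some proper subset $Z$ of $X$ is minimal for a vertex $w\in Q^*$. Put $p=|Z|$, so that $0<p<q$. By (L1), $Z\in\cT_p(C,w)$ and $X\setminus Z\in\cT_{q-p}(C\cup Z,u)$. By induction on $q$, the number of choices of $X$ is at most $M\cdot k\cdot(kM)^{2q-2}$.
\end{proof}

\paragraph*{The algorithm}
We compute the tables $\cT_q(u):=\cT_q(\emptyset,u)$ for $q=1,\dots,k$ and all $u$. Tables for $C\neq\emptyset$ appear only in the analysis above. Write $\cT_{<q}(u)$ for the union of the earlier tables. Round $q$ has two steps.

\emph{Step 1: build a pool that contains every $\cT_q(u)$.} For $q=1$ take all singletons. For $q>1$, run the following branching from every vertex $s$, starting with $C=\emptyset$. While $|C|<q$ and $s\notin F(C)$, compute $L(s)$ in $\cI/C$. Then enlarge $C$ by a vertex of $P(C,s)$, or by a member of $\cT_{<q}(w)$ for some $w\in L(s)$. The pool consists of all sets of size $q$ obtained in this way.

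To see that $X\in\cT_q(u)$ is found, choose $s$ such that $X$ is minimal for $s$, but not for any vertex strictly above $s$ in $D_X$. Since $q>1$, we have $s\notin X$. Suppose a branch from $s$ has reached $C\subsetneq X$. Then $X\setminus C$ is light and minimal for $s$ in $\cI/C$. We apply Lemma~\ref{lem:ascent} in $\cI/C$.
\begin{itemize}
\item In case (a), let $z_t$ be the last vertex of $X\setminus C$. A member of $\cS(s)$ for $U_t$ dominates $X\setminus C$. By (L2), $z_t\in P(C,s)$.
\item In case (b), $s$ reaches the root of a listed rule in $D-X$. By part (c), applied in $\cI$, this rule contains a vertex $w\in L(s)$ strictly above $s$ in $D_X$. By the choice of $s$, a proper subset $Z$ of $X$ is minimal for $w$. Then $Z\in\cT_{<q}(w)$ by (L1), and $Z\not\subseteq C$ because $w\notin F(C)$.
\end{itemize}
In both cases some branch enlarges $C$ within $X$.

\emph{Step 2: decide which members of the pool are light.} Let $X$ be in the pool, and let $X'$ be the lightest set that dominates it. Then $X'$ is light, and no proper subset of $X'$ frees all of $X$. Run the following branching from $C=\emptyset$, discarding sets larger than $q$. While some $x\in X$ is outside $F(C)$, pick one and add a member of $\cT_{<q}(x)$ to $C$. If each $x\in X$ is freed by a subset of $X'$ of size less than $q$, some branch ends with $X'$. Otherwise $X'\in\cT_q(x)$ for some $x$, so $X'$ is in the pool. Comparing $X$ with the pool and with the sets found therefore decides whether $X$ is light. The table $\cT_q(u)$ consists of the light members of the pool that are minimal for $u$.

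Finally, the lightest solution is light. If it has size at most $k$, the branching of Step~2 finds it, with $V(D)$ in place of $X$ and with all tables available.

The answer is correct for every ordering. Each branching has depth at most $k$, and there are polynomially many of them per member of the pool. When the conclusion of Lemma~\ref{lem:random} holds, the total time is $(g'(k)\log n)^{O(k^2)}\cdot n^{O(1)}$ for a computable $g'$, which is at most $f(k)\cdot n^{O(1)}$. If this bound is exceeded, we restart with a new ordering. This proves Theorem~\ref{thm:cfvs}.

\section{W[1]-hardness of the Remaining Languages}\label{sec:hardness}

In this section ``hard'' means W[1]-hard, and $\Gamma$ satisfies none of (C1)--(C3). The statement of Theorem~\ref{thm:main} is self-dual. By Theorems~\ref{thm:bk} and~\ref{thm:ow}, we may therefore assume that $\Gamma$ pp-defines $<$ and admits shuffling.

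The first lemma confines us to Ord-Horn languages~\cite{NB}. A related step appears in the Datalog classification of Bodirsky and Rydval~\cite{BR}.

\begin{lemma}\label{lem:tame}
If some nonempty pp-definable relation $R$ is not tame, then $\mincsp{\Gamma}$ is hard.
\end{lemma}
\begin{proof}
Let $g\notin R$ be generic, and list the classes $Z_1,\dots,Z_m$ in the order given by $g$. Suppose that for every $j$ some tuple of $R$ puts $Z_j$ strictly below $Z_{j+1},\dots,Z_m$. Then repeated shuffling produces a tuple with the order type of $g$, a contradiction. So $R$ implies a clause $y_1\leq x\vee\dots\vee y_l\leq x$ that $g$ violates. Take a minimal such clause. Since $g$ is generic, $l\geq2$.

By minimality, $R$ has a tuple with $y_1\leq x<y_2,\dots,y_l$, and a similar one with $y_1$ and $y_2$ exchanged. Add the atoms $x<x'$, $y_1'<y_1$, $y_2'<y_2$, and $x<y_i$ for $i\geq3$. The projection onto the primed variables is exactly $y_1'<x'\vee y_2'<x'$. Longer disjunctions of this form are defined by chaining:
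\[ \textstyle\exists w\,\big((y_1<x\vee w<x)\wedge\bigvee_{i\geq2}y_i<w\big). \]

Now reduce from \textsc{Hitting Set}. Take a variable $x$ and a variable $y_e$ for each element $e$. For each set $S$ add the crisp clause $\bigvee_{e\in S}y_e<x$. For each $e$ add a pp-definition of $x<y_e$ with all its constraints soft. It costs nothing if $x<y_e$, and a fixed amount $b\geq1$ if $y_e<x$. The budget is $bk$.
\end{proof}

From now on all nonempty pp-definable relations are tame. We say that $\Gamma$ \emph{has soft equality} if some minor has $=$ or $\leq$ as its projection onto two distinct coordinates. Then we can simulate a constraint $x=y$ of cost one, using $x\leq y$ and $y\leq x$ in the second case.

\paragraph*{Wires}
Assume that $\Gamma$ has soft equality. We may use finitely many rational constants, represented by variables that are ordered by crisp atoms $<$.

A \emph{wire} with values $p<q$ is a sequence of variables $w_0,\dots,w_n$ with soft equalities between neighbours. It is \emph{rising} if $(w_0,w_n)=(p,q)$ and \emph{falling} if $(w_0,w_n)=(q,p)$. In a reduction from a problem with parameter $k$, each of these equalities is repeated $\mu=k^2+1$ times. The budget is $\mu$ times the number of wires, plus at most $k^2$. So each wire is broken at exactly one \emph{position} $\alpha\in[n]$, where $w_{\alpha-1}\neq w_\alpha$. A rising wire is \emph{high at $i$}, meaning $w_i=q$, if and only if $\alpha\leq i$. A falling wire is high at $i$ if and only if $\alpha>i$.

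Consider two wires of the same length, with positions $\alpha$ and $\alpha'$. To \emph{enforce} $\alpha\leq\alpha'$ is to add crisp constraints and a constant number of wires that exclude $\alpha>\alpha'$ and allow every choice with $\alpha=\alpha'$. The wires are \emph{locked} if exactly the choices with $\alpha=\alpha'$ remain.

\begin{lemma}\label{lem:lock}
\begin{enumerate}[(a)]
\item If $\Gamma$ is neither min-closed nor max-closed, any two wires of the same length can be locked.
\item In the weighted problem, two wires can be locked whenever $\alpha\leq\alpha'$ can be enforced. In particular, (a) holds there unless $\Gamma$ is both min-closed and max-closed.
\end{enumerate}
\end{lemma}
\begin{proof}
Two wires of the same direction can be locked through a third one. So consider a rising wire with position $\alpha$ and a falling wire with position $\alpha'$.

Suppose that $s,s'\in R\in\Gamma$ and $\min(s,s')\notin R$. Translate $s$ and $s'$ so that they lie below the values of both wires. For each coordinate $h$ take a new wire with values $s_h$ and $s'_h$. It is rising if $s_h>s'_h$, falling if $s_h<s_h'$, and replaced by a constant if $s_h=s'_h$. For each $i$, apply $R$ crisply to the $i$-th variables of these wires. Then some new wire is high at $i$. If all new wires have the same position, every tuple is $s$ or $s'$, so the constraints hold.

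Next we pass highness from each new wire $w$ to the given wire $w''$ of the same direction. Let their values be $p<q$ and $p'<q'$, where $q<p'$. Take a further wire $w'$ of that direction with values $q$ and $p'$, and add $w_i<w'_i<w''_i$ for all $i$. If $w$ is high at $i$, then so is $w''$, and equal positions are allowed.

Now one of the two given wires is high at every $i$. Taking $i=\alpha'$ gives $\alpha\leq\alpha'$. Dually, if $\Gamma$ is not max-closed, we can make one of them low at every $i$, which gives $\alpha'\leq\alpha$. This proves (a).

For (b), give all constraints weight one. For each enforced inequality $\alpha\leq\alpha'$, add $n-j$ to the weight of the $j$-th equality of the first wire, and add $j$ to that of the second. The broken equalities then weigh $W_0+\mu\sum(\alpha'-\alpha)$ for a constant $W_0$. Set $W=W_0+k^2$.
\end{proof}

\paragraph*{Disjunctions}

\begin{lemma}\label{lem:or}
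Suppose that $\Gamma$ has soft equality and that any two wires of the same length can be locked. If some relation of $\Gamma$ is not conjunctive, then the problem is hard, with or without weights according to where the locks are available.
\end{lemma}
\begin{proof}
We first construct an \emph{OR gadget}. This is a pp-definable relation with three disjoint groups of coordinates, each having an \emph{off} and an \emph{on} setting, such that the tuple is in the relation if and only if some group is on. Any remaining coordinate is constant.

Let $R$ be a non-conjunctive pp-definable relation of minimum arity $m\geq3$. Let $t\notin R$ satisfy all binary projections of $R$. By minimality, all classes of $R$ are singletons, and every proper projection of $t$ lies in the corresponding projection of $R$. Since $R$ is tame, $t$ has two equal coordinates. For every such pair $x,y$, the relation $R_{xy}=R\wedge(x=y)$ is nonempty. It is conjunctive by minimality, so $t$ violates one of its binary projections.

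\emph{Case 1: for some such pair, $R_{xy}$ implies $u\leq v$, where $t_u>t_v$.} Assume that $t_x=t_y=0$ and $y\not\leq_Rx$. Add new variables with $u'<u$ and $v<v'$, and let $S$ be the projection onto $(x,y,u',v')$. Choose nonzero $a$ and $b$ with $t_v<b<a<t_u$. Then $(0,0,a,b)\notin S$.

Take a generic $g\in R$ with $g_x<g_y$. For small $\varepsilon>0$, the tuple $t+\varepsilon g$ is generic and hence in $R$. So $(x,y,a,b)\in S$ whenever $x<y$ are close to $0$. Membership in $S$ is kept when $u'$ decreases and $v'$ increases. Also $(0,0,-M,M)\in S$ for large $M$, because $R_{xy}\neq\emptyset$. The groups are $x$, $y$ and $(u',v')$. Their off settings are $0$, $0$ and $(a,b)$, and their on settings are $-\delta$, $\delta$ and $(-M,M)$ for a small $\delta>0$.

\emph{Case 2: for every such pair, $t$ satisfies all atoms $\leq$ implied by $R_{xy}$.} Then $R_{xy}$ implies $u\neq v$ for another pair with $t_u=t_v$. The projection of $t$ onto $\{x,y,u,v\}$ is not in that of $R$, so these are all the coordinates. Thus $t$ is constant, or $m=4$ and $t$ consists of two equal pairs.

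For each coordinate $i$ there is $\delta_i\neq0$ with $t+\delta_ie_i\in R$, where $e_i$ is the $i$-th unit vector. We can scale $\delta_i$ down arbitrarily. This is clear if $t$ is constant. Otherwise let $x,y$ be the equal pair that avoids $i$. Both $t$ and $t+\delta_ie_i$ satisfy the atoms $\leq$ implied by $R_{xy}$, so the points between them that are close to $t$ are generic for $R_{xy}$.

Choose the $\delta_i$ small and distinct, and let $K$ be a nonempty set of coordinates. Let $R'$ be $R$ with the equalities of $t$ outside $K$ imposed. It contains $t+\delta_ie_i$ for all $i\in K$. The average of these tuples is generic for $R'$ and has the order type of $t+\sum_{i\in K}\delta_ie_i$. So the latter tuple is in $R$, and any three coordinates can serve as the groups.

Now reduce from \textsc{Multicolored Clique}. Index each vertex class $V_a$ and each edge set $E_{ab}$ by $[n]$, allowing repetitions. Represent a choice $\alpha_a\in[n]$ or $\beta_{ab}\in[n]$ by a family of locked wires. The family has a rising and a falling wire for each pair of off and on values of the gadget. Any condition of the form $\alpha\leq i$ or $\alpha>i$ can then be fed to any group. If the $j$-th edge of $E_{ab}$ has the $i$-th vertex of $V_a$ as its endpoint, add the crisp clauses
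\[ \beta_{ab}<j\ \vee\ \beta_{ab}>j\ \vee\ \alpha_a\leq i\qquad\text{and}\qquad\beta_{ab}<j\ \vee\ \beta_{ab}>j\ \vee\ \alpha_a\geq i. \]
Do the same for $V_b$. There are $O(k^2)$ wires, and the feasible choices of positions correspond to the multicolored cliques.
\end{proof}

\paragraph*{Choice and coordination gadgets}
Next we restrict what a single soft constraint can bundle together. A \emph{link} of $R$ is a pair of distinct coordinates $x,y$ of one of three types:
\begin{enumerate}[(1)]
\item they lie in the same class;
\item the class of $y$ covers the class of $x$ in $\leq_R$;
\item they are incomparable and $R$ implies $x\neq y$.
\end{enumerate}
Links of types 1 and 2 are \emph{order links}. Two links are \emph{disjoint} if they touch no common class. Disjoint links are \emph{independent} unless each has a coordinate strictly below a coordinate of the other. Contracting two independent links keeps the order of the classes acyclic. So there is a generic tuple in which no other value lies between the two values of either link, and in which $x<y$ for links of types 2 and 3.

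The next reduction follows the paired-cut constructions of~\cite{MR09,KKPW,DJOOPS,OW}.

\begin{lemma}\label{lem:links}
If a minor $R$ has two independent order links, then $\mincsp{\Gamma}$ is hard. If $\Gamma$ has soft equality and is neither min-closed nor max-closed, the same holds for independent links of any types.
\end{lemma}
\begin{proof}
We reduce from \textsc{Multicolored Biclique} with $k$ classes on each side. We may assume that every vertex has a neighbour in every opposite class. The first link is used for the left side and the second for the right side.

For a class $V_a$, write $E_{ab}$ for its edges to the opposite class $b$. The \emph{choice gadget} of $V_a$ has a pair of variables $(x_e,y_e)$ for each edge $e$ at $V_a$. A pair is \emph{bad} if $x_e>y_e$ for an order link, or if $x_e=y_e$ for a link of type 3. The gadget has two properties.
\begin{enumerate}[(G1)]
\item Every $E_{ab}$ contains an edge with a bad pair. If each contains exactly one, these edges have the same endpoint in $V_a$.
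\item Given one edge from each $E_{ab}$, all with the same endpoint in $V_a$, some assignment puts all other pairs in generic position. This means $x_e=y_e$ for type 1, and $x_e<y_e$ for types 2 and 3.
\end{enumerate}

For an order link, let $V_a=\{v_1,\dots,v_n\}$. Take variables $c_0,\dots,c_n$ with the crisp atom $c_n<c_0$. For each $b$ and $i$, form a directed path from $c_{i-1}$ to $c_i$ with one arc $(x_e,y_e)$ for each $e\in E_{ab}$ at $v_i$. Some $i$ has $c_{i-1}>c_i$, and then all $k$ paths for this $i$ contain a bad pair. This gives (G1). For (G2), remove the chosen arcs. For type 1, assign $1$ before the removed arcs and $0$ after them. For type 2, use a topological order of the remaining arcs together with the arc $c_nc_0$.

For a link of type 3, sort $E_{ab}=\{e_1,e_2,\dots\}$ by the endpoint in $V_a$. Take locked rising wires $w$ with values $1,2$ and $w'$ with values $2,3$. Put $x_{e_j}=w_j$ and $y_{e_j}=w'_{j-1}$. This pair equals $(2,2)$ if $j$ is the common position, and is increasing otherwise. For each $v\in V_a$, merge over all $b$ the variables $w_j$ for which $e_j$ is the last edge at $v$. This gives (G1) and (G2).

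To coordinate the choices, add a soft constraint $R$ for every edge $e$. Its first link is applied to the left pair of $e$, its second link to the right pair, and its other coordinates to fresh variables. The two sides use separate constants. The budget is $k^2$ plus the cost of the wires.

A bad pair breaks its constraint. So a solution breaks exactly one constraint between any two opposite classes, and by (G1) the corresponding edges form a biclique. Conversely, given a biclique, apply (G2) and fix a generic tuple as described before the lemma. Squeeze the values of the left gadgets into a small interval around the first link, and those of the right gadgets into a small interval around the second. For every edge outside the biclique, the fresh variables can now be set so that its constraint receives a generic tuple.
\end{proof}

\begin{lemma}\label{lem:shape}
Suppose that $R$ has no two independent order links.
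\begin{enumerate}[(a)]
\item There are $I$ and $J$ such that, for $i\neq j$, we have $i\leq_Rj$ if and only if $i\in I$ and $j\in J$.
\item If moreover $R$ is conjunctive, has no projection $\leq$, and has no two independent links of any types, then $R$ is a star, a triangle or a fork.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e$ and $f$ be disjoint links that are not independent. Then $u<_Rv$ and $v'<_Ru'$ for some $u,u'\in e$ and $v,v'\in f$. The coordinates $u$ and $u'$ lie in different classes, since otherwise $v'<_Ru<_Rv$ and $f$ would not be a link. So a link of type 1 meets every other order link, and disjoint covers $a<_Rb$ and $c<_Rd$ satisfy $a<_Rd$ and $c<_Rb$.

For (a), suppose first that some class $Z$ has two coordinates. Then all other classes are singletons and every cover involves $Z$.

Suppose next that all classes are singletons and there are consecutive covers $p<_Rz<_Rq$. Let $c<_Rd$ be a cover avoiding $z$. Either it contains $p$ or it is disjoint from the cover $p<_Rz$, and in both cases $c<_Rz$. Symmetrically $z<_Rd$, a contradiction. So every cover involves $Z=\{z\}$. In both situations, let $I$ be the set of coordinates at or below $Z$, and $J$ the set of those at or above $Z$.

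In the remaining situation there is no chain of three coordinates. Let $I$ and $J$ be the sets of lower and upper ends of covers. By the first paragraph, every element of $I$ is below every element of $J$.

For (b), note that $R$ is the conjunction of the atoms $=$, $<$ and $\neq$ given by its links. In the first paragraph we have $u\in I$ and $u'\in J$, so $e$ is not of type 3. Hence two links can be disjoint only if both are covers. If the links pairwise meet, then they share a class and $R$ is a star, or they lie on three singleton classes and $R$ is a triangle.

Otherwise $I$ and $J$ are disjoint, each has at least two elements, and all pairs in $I\times J$ are covers. Without links of type 3, $R$ is a star. A link of type 3 meets all covers, so it equals $I$ or $J$. These two cannot both be links, as they are disjoint. So $R$ is a fork.
\end{proof}

\paragraph*{Max-closed languages}

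\begin{lemma}\label{lem:hub}
Suppose that $\Gamma$ has soft equality, and that $R\in\Gamma$ is max-closed and has sets $I,J$ as in Lemma~\ref{lem:shape}(a). Then $R$ is a hub or $\mincsp{\Gamma}$ is hard.
\end{lemma}
\begin{proof}
Call $x_i<\max(x_h,\max_{j\in B}x_j)$ a \emph{rooted clause} if $i\leq_Rj$ for all $j\in B$. Let $t$ satisfy all atoms $\leq$ and all rooted clauses implied by $R$. We show that $t\in R$, unless the problem is hard.

Fix $i$, let $B=\{j: i\leq_Rj,\ t_j=t_i\}$, and let $R_i$ be $R$ with the equalities $x_j=x_i$ for $j\in B$ imposed. Then $R_i\neq\emptyset$, since otherwise $R$ would imply the rooted clause with $B$ and $h=i$, which $t$ violates.

Suppose that $t_h>t_i$ for every $h\notin B$ with $i\leq_{R_i}h$. Take a generic tuple $s$ of $R_i$ in which all coordinates $h$ with $i\not\leq_{R_i}h$ lie below $i$. After an increasing bijection we have $s\leq t$ and $s_i=t_i$. If this works for all $i$, then $t$ is the maximum of these tuples, so $t\in R$.

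Otherwise, for some $i$ there is $h\notin B$ with $i\leq_{R_i}h$ and $t_h\leq t_i$. Then $i\not\leq_Rh$. Also $R_i$ allows $x_i=x_h$, since otherwise $t$ would violate an implied rooted clause. Take a minimal $B_0\subseteq B$ such that the equalities $x_j=x_i$ for $j\in B_0$ force $x_i\leq x_h$, and pick $b\in B_0$. Impose only the equalities for $B_0-b$, and project onto $(x,y,v)=(x_i,x_b,x_h)$. The resulting relation $S$ implies $x\leq y$ and $(x=y\to x\leq v)$. It contains the constant tuples and, by tameness, the tuples with $v<x<y$.

We reduce from \textsc{Hitting Set}, in the manner of~\cite{OW}. Take a variable $c$ and a soft equality $y_e=c$ for each element $e$. For each set $\{e_1,\dots,e_r\}$ add crisp constraints $S(v_{j-1},y_{e_j},v_j)$ for $j\in[r]$, where $v_0=c$ and the other $v_j$ are fresh, and add $v_r<c$. If all $y_{e_j}$ equal $c$, then $v_r\geq c$, so the broken equalities hit every set. Conversely, put $y_e>c$ for the elements of a hitting set. Let $v_j$ equal $c$ before the first such element, and decrease strictly from there on.

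So, unless the problem is hard, $R$ is defined by its atoms $\leq$ and its rooted clauses. The atoms are equivalent to $\exists z\,(\bigwedge_Ix_i\leq z\wedge\bigwedge_Jz\leq x_j)$. Consider an implied rooted clause, and remove $i$ from its set $B$. If $B$ is nonempty, then $i\in I$ and $B\subseteq J$. If $B$ is empty, then $i\in I$ and $h\in J$. In both cases one argument of the maximum is at least $z$, so adding $z$ as an argument changes nothing. Thus $R$ is a hub.
\end{proof}

\paragraph*{Completing the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithms were given in Sections~\ref{sec:boolean} and~\ref{sec:hubs}. For the lower bounds we keep the assumptions of this section. By Lemmas~\ref{lem:links} and~\ref{lem:shape}, we may also assume that every nonempty minor has sets $I$ and $J$ as in Lemma~\ref{lem:shape}(a).

Suppose that $\Gamma$ does not have soft equality. Then in every nonempty minor $R$ the classes are singletons and all implied inequalities are strict. Their conjunction is a star $S\supseteq R$ whose injective tuples are generic for $R$. This is (C2), which we excluded. So $\Gamma$ has soft equality.

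Suppose that $\Gamma$ is neither min-closed nor max-closed. By Lemmas~\ref{lem:lock} and~\ref{lem:or}, we may assume that all its relations are conjunctive. One of them has the projection $\neq$, since the other atoms are max-closed. If some relation has the projection $\leq$, we get a reduction from $\mincsp{\leq,\neq}$, which is hard~\cite{OPW}. Otherwise, since (C3) fails, Lemma~\ref{lem:shape}(b) gives two independent links, and Lemma~\ref{lem:links} gives hardness.

So $\Gamma$ is max-closed or min-closed. By Lemma~\ref{lem:hub} and its dual, either (C5) holds or $\mincsp{\Gamma}$ is hard. This proves the second part of the theorem.

For the first part, it remains to treat max-closed or min-closed languages that fail (C4). If some relation is not conjunctive, then $\Gamma$ is not closed under both operations, and Lemmas~\ref{lem:lock}(b) and~\ref{lem:or} give hardness. Otherwise every relation is a conjunction of atoms $<$ and $\leq$ over $I\times J$, because $\neq$ is closed under neither operation. Some $R\in\Gamma$ is not a chain hub. So there are $a,c\in I$ and $b,d\in J$ such that $R$ implies $x_a<x_b$ and $x_c<x_d$, but neither $x_a<x_d$ nor $x_c<x_b$.

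By transitivity, none of these four coordinates lies in $I\cap J$, and $R$ implies no strict inequality between one of them and a coordinate of $I\cap J$. Give the value $2$ to $I\cap J$, the value $0$ to the other coordinates of $I$, and the value $4$ to the other coordinates of $J$. For $x_a,x_c\in\{1,2\}$ and $x_b,x_d\in\{2,3\}$, the tuple is then in $R$ if and only if $x_a<x_b$ and $x_c<x_d$.

Repeat the reduction of Lemma~\ref{lem:links} with $(a,b)$ and $(c,d)$ as the two links. Use the type 3 choice gadgets on both sides, now with common constants and without squeezing. Their wires $w$ and $w'$ can be locked by Lemma~\ref{lem:lock}(b), since the atoms $w_i<w'_i$ enforce one inequality between the positions. Hence $\wmincsp{\Gamma}$ is hard.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} determines the parameterized complexity of $\mincsp{\Gamma}$ and $\wmincsp{\Gamma}$ for every temporal language. The weighted dichotomy is deterministic. The unweighted one uses randomness for the languages that satisfy only (C5), and we have not been able to remove it. It enters only through Lemma~\ref{lem:random}, so a deterministic way to order the deletable vertices with the same guarantee would suffice. The dependence on $k$ in that case comes from repeated use of Ramsey's theorem, and we have made no attempt to optimize it.

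Two other classifications remain open. One concerns interval constraints, as proposed in~\cite{OPW}. The other concerns constant-factor FPT approximation for temporal languages, where a first relation to understand is $x\neq y\vee x<z$ in the presence of $\leq$.

\end{document}
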